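\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tod}{\overset{d}{\Rightarrow}}

\title{Generalized couplings and convergence of transition probabilities: a proof by variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kulik and Scheutzow that derives weak convergence in probability of Markov transition probabilities from generalized couplings. It rests on one elementary variance inequality and does not use the Feller property, which can therefore be dropped from the theorem. We also shorten the proof of their criterion for convergence from a fixed initial point, and show by an example that convergence in probability cannot be improved to almost sure convergence.
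\end{abstract}

\section{Introduction}

In this article we give a simple proof of the main convergence theorem of Kulik and Scheutzow \cite[Theorem 2.3]{KS}. The theorem concerns a Feller chain on a Polish space with an invariant probability measure $\mu$. Suppose that, for $\mu\otimes\mu$-almost every pair of starting points, two copies of the chain can be brought $\eps$-close at each sufficiently late time, with a probability that stays away from zero as $\eps\downarrow0$. Then the transition probabilities $P_n(x,\cdot)$ converge weakly to $\mu$, in $\mu$-probability with respect to $x$. Earlier criteria such as those of \cite{KPS,HMS} rely on equicontinuity properties of the transition probabilities, which this theorem avoids.

The proof in \cite{KS}, the only one known to us, has several stages. Optimal couplings are chosen by a measurable selection theorem. The ergodic decomposition is used to show that $\mu$ and $\mu\otimes\mu$ are ergodic. Supermartingale convergence and Birkhoff's theorem then show that the limiting coupling probability is almost surely constant. Finally two couplings are concatenated, and the Feller property keeps the second from undoing the success of the first.

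Our proof needs none of these stages. For a bounded function $f$ the norms $\|P_mf\|_{L^2(\mu)}$ decrease, and so for large $m$ the function $g=P_mf$ loses almost no norm under any further $P_n$. The loss in squared norm is the mean conditional variance of $g(X_n)$ given $X_0$. Thus $g(X_n)$ is nearly constant for a typical starting point. Two nearly constant random variables that are close with non-negligible probability have nearly the same mean, and hence $P_ng(x)$ is close to $P_ng(y)$. Lemma \ref{key} expresses this as a single inequality.

The principle that partial overlap of transition probabilities forces convergence goes back to the zero--two laws \cite{OS,Der}. Tong and van Handel \cite[Theorem 2.11]{TvH} used local zero--two laws to obtain weak convergence from couplings whose components approach each other sufficiently fast; no rate is available here. For convergence in total variation see \cite{KS15,SS} and the recent direct treatment \cite{For}, which also starts from a quantity that decreases in time. The study of $P_n$ as a contraction of $L^2(\mu)$, and of the functions whose norm it preserves, is classical \cite{Fog}. Our contribution is Lemma \ref{key} and its use. The truncation that turns generalized couplings into true ones is taken from \cite{KS}. So is the averaging argument for their second convergence theorem, from which we only remove a measurable selection and a tightness argument.

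The results are stated in Section \ref{s2} and proved in Sections \ref{s3} and \ref{s4}, with three routine facts checked in the appendix. Section \ref{s5}, on which the proofs do not depend, gives a negative answer to the question in \cite[Section 1]{KS} whether the convergence holds almost surely.

\section{Main results}\label{s2}

\subsection{Basic definitions and notation}

Let $E$ be a Polish space with its Borel $\sigma$-algebra, and let $\mathcal P(E)$ be the space of probability measures on $E$ with the weak topology. Let $X=(X_n)_{n\ge0}$ be a Markov chain in $E$ with $n$-step transition probabilities $P_n(x,\cdot)$. Its law on $E^\infty$ is $\PP_x$ if it starts at $x$ and $\PP_\mu$ if its initial law is $\mu$. We write $P_nf(x)=\E_xf(X_n)$ and $\mu(f)=\int f\,\dd\mu$. For an invariant probability measure $\mu$, the chain is \emph{mixing} under $\PP_\mu$ if $\E_\mu\, g(X_0)f(X_n)\to\mu(g)\mu(f)$ for all bounded measurable $f,g$.

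For probability measures $\nu,\nu'$ on a measurable space $S$ we use three classes of probability measures $\xi$ on $S\times S$, defined through the marginals $\pi_1(\xi),\pi_2(\xi)$:
\begin{itemize}
\item the \emph{couplings} $C(\nu,\nu')$, with $\pi_1(\xi)=\nu$ and $\pi_2(\xi)=\nu'$;
\item the \emph{generalized couplings} $\widehat C(\nu,\nu')$, with $\pi_1(\xi)\ll\nu$ and $\pi_2(\xi)\ll\nu'$;
\item the class $\widehat C^R_p(\nu,\nu')$ of generalized couplings whose two marginal densities have norm at most $R$ in $L^p(\nu)$ and $L^p(\nu')$, respectively.
\end{itemize}
When $S=E^\infty$, the two coordinate processes are called $X$ and $Y$.

Fix a bounded continuous metric $d$ on $E$, scaled so that $d\le1$. It need not be complete or generate the topology of $E$. For $\nu,\nu'\in\mathcal P(E)$ put
\[
d(\nu,\nu')=\inf_{\zeta\in C(\nu,\nu')}\int d(u,v)\,\zeta(\dd u,\dd v).
\]
``Lipschitz'' always refers to $d$, so Lipschitz functions are bounded and continuous. Weak convergence with respect to $d$ is written $\nu_n\Tod\nu$. By the portmanteau theorem it means that $\nu_n(f)\to\nu(f)$ for all Lipschitz $f$. We call $X$ an \emph{e-chain} if, for each $x$, $\sup_n d(P_n(x,\cdot),P_n(y,\cdot))\to0$ as $d(x,y)\to0$.

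\subsection{Main theorems}

The first statement is \cite[Theorem 2.3]{KS} with two hypotheses removed: the Feller property, and the approximation condition \cite[(4)]{KS} relating $d$ to the original metric of $E$.

\begin{theorem}\label{main}
I. Let $\mu$ be an invariant probability measure. Suppose that $\mu\otimes\mu$-almost every pair $(x,y)$ satisfies
\begin{equation}
\lim_{\eps\downarrow0}\ \liminf_{n\to\infty}\ \sup_{\xi\in C(\PP_x,\PP_y)}\xi\big(d(X_n,Y_n)\le\eps\big)>0.\tag{i}
\end{equation}
Then for every bounded measurable $f$
\begin{equation}\label{L1}
\int|P_nf-\mu(f)|\,\dd\mu\to0,\qquad n\to\infty,
\end{equation}
and for every $\eps>0$
\begin{equation}\label{inprob}
\mu\big(x: d(P_n(x,\cdot),\mu)>\eps\big)\to0,\qquad n\to\infty.
\end{equation}

II. For any pair $(x,y)$, condition {\rm(i)} holds if and only if there are $p>1$ and $R\ge1$ with
\begin{equation}
\lim_{\eps\downarrow0}\ \liminf_{n\to\infty}\ \sup_{\xi\in\widehat C^R_p(\PP_x,\PP_y)}\xi\big(d(X_n,Y_n)\le\eps\big)>0.\tag{ii}
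\end{equation}
Both conditions follow from
\begin{equation}
\sup_{\xi\in\widehat C(\PP_x,\PP_y)}\ \lim_{\eps\downarrow0}\ \liminf_{n\to\infty}\ \xi\big(d(X_n,Y_n)\le\eps\big)>0.\tag{iii}
\end{equation}
\end{theorem}

From this we recover \cite[Theorem 2.5 and Corollary 2.6]{KS}.

\begin{corollary}\label{cormix}
Under the hypothesis of Theorem \ref{main}.I, the chain is mixing under $\PP_\mu$. If it is also an e-chain, then $P_n(x,\cdot)\Tod\mu$ for every $x$ in the support of $\mu$.
\end{corollary}

The second convergence theorem, \cite[Theorem 2.7]{KS}, treats a prescribed starting point.

\begin{theorem}\label{point}
Let $\mu$ be an invariant probability measure under which the chain is mixing, and let $x\in E$. Suppose that for each $y$ in a set $M$ of positive $\mu$-measure there is $\xi\in\widehat C(\PP_x,\PP_y)$ with
\begin{equation}\label{asym}
\PP_x\ll\pi_1(\xi)\qquad\text{and}\qquad d(X_n,Y_n)\to0\ \text{ in $\xi$-probability}.
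\end{equation}
Then $P_n(x,\cdot)\Tod\mu$.
\end{theorem}

Together these give the criterion \cite[Corollary 2.8]{KS}, which is applied there to delay equations and SPDEs. Again the Feller property is not needed.

\begin{corollary}\label{corall}
Suppose that for all $x,y\in E$ some $\xi\in\widehat C(\PP_x,\PP_y)$ satisfies \eqref{asym}. If $\mu$ is an invariant probability measure, then it is the only one, and $P_n(x,\cdot)\Tod\mu$ for all $x\in E$.
\end{corollary}

\section{Proof of Theorem \ref{point}}\label{s3}

As in \cite{KS}, we average along a subsequence of times, a device that goes back to Blum and Hanson \cite{BH}. Since we choose $y$ last, a single generalized coupling is enough.

\begin{proof}[Proof of Theorem \ref{point}]
Let $f$ be Lipschitz, and let $c=\lim_kP_{m_k}f(x)$, with $m_1<m_2<\dots$, be any limit point of the bounded sequence $P_nf(x)$. We must show that $c=\mu(f)$. Put $U_n(X)=\frac1n\sum_{k=1}^nf(X_{m_k})$. Since $|m_i-m_j|\ge|i-j|$, mixing gives
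\[
\E_\mu\big(U_n-\mu(f)\big)^2\le\frac2n\sum_{l=0}^{n-1}\ \sup_{j\ge l}\big|\mathrm{Cov}_\mu\big(f(X_0),f(X_j)\big)\big|\to0 .
\]
So a subsequence $U_{n_r}$ tends to $\mu(f)$ $\PP_\mu$-a.s., and hence $\PP_y$-a.s. for $\mu$-almost every $y$. Pick one such $y\in M$ and the corresponding $\xi$.

Then $U_{n_r}(Y)\to\mu(f)$ $\xi$-a.s., because $\pi_2(\xi)\ll\PP_y$. By \eqref{asym} we have $\E^\xi|f(X_m)-f(Y_m)|\to0$, and so $\E^\xi|U_n(X)-U_n(Y)|\to0$. Thus $U_{n_r}\to\mu(f)$ in probability under $\pi_1(\xi)$, and therefore under $\PP_x$. Bounded convergence gives $c=\lim_r\E_xU_{n_r}=\mu(f)$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollaries \ref{cormix} and \ref{corall}}\label{s4}

We use three standard facts, whose short proofs are in Appendix \ref{app}.

\begin{proposition}\label{facts}
I. Let $\nu,\nu'$ be probability measures on $S$, and let $\eta$ be a measure on $S\times S$ with $\pi_1(\eta)\le\nu$ and $\pi_2(\eta)\le\nu'$. Then $\eta\le\zeta$ for some $\zeta\in C(\nu,\nu')$.

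II. For each $\mu\in\mathcal P(E)$ the Lipschitz functions are dense in $L^2(\mu)$.

III. If $h$ is bounded and upper semicontinuous on $E\times E$, then $(\nu,\nu')\mapsto\sup_{\zeta\in C(\nu,\nu')}\zeta(h)$ is a Borel function on $\mathcal P(E)\times\mathcal P(E)$.
\end{proposition}

Define
\[
\gamma^{n,\eps}(x,y)=\sup_{\zeta\in C(P_n(x,\cdot),P_n(y,\cdot))}\zeta(d\le\eps),
\qquad
\gamma=\lim_{\eps\downarrow0}\ \liminf_{n\to\infty}\gamma^{n,\eps}.
\]
The limit in $\eps$ is monotone, so $\gamma\le\liminf_n\gamma^{n,\eps}$ for every $\eps>0$. These functions, and also $x\mapsto d(P_n(x,\cdot),\mu)$, are measurable by Proposition \ref{facts}.III with $h=1_{\{d\le\eps\}}$ and $h=-d$.

Let $\mu$ be invariant and let $\|\cdot\|$ be the norm of $L^2(\mu)$. By Jensen's inequality each $P_n$ is a contraction for this norm, so $\|P_nf\|$ is non-increasing in $n$. For bounded measurable $f$ put $D_nf(x,y)=|P_nf(x)-P_nf(y)|$ and
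\[
A(f)=\limsup_{n\to\infty}\int\gamma\,D_nf\,\dd(\mu\otimes\mu),
\qquad
V(f)=\|f\|^2-\lim_{n\to\infty}\|P_nf\|^2 .
\]
The following inequality requires nothing but the invariance of $\mu$.

\begin{lemma}\label{key}
For every bounded measurable $f$ we have $A(f)\le2\sqrt{V(f)}$.
\end{lemma}

\begin{proof}
Since the $P_n$ are contractions, replacing $f$ by $g$ changes $A(f)$ by at most $2\|f-g\|$ and $\lim_n\|P_nf\|$ by at most $\|f-g\|$. So both sides are continuous in $L^2(\mu)$, and by Proposition \ref{facts}.II we may assume that $f$ is Lipschitz, with constant $L$.

Let $s_n(x)$ be the standard deviation of $f$ under $P_n(x,\cdot)$, that is, $s_n^2=P_n(f^2)-(P_nf)^2$. By invariance,
\begin{equation}\label{var}
\mu(s_n)^2\le\mu(s_n^2)=\|f\|^2-\|P_nf\|^2\le V(f).
\end{equation}
Whenever $d(u,v)\le\eps$, the triangle inequality gives
\[
D_nf(x,y)\le|f(u)-P_nf(x)|+|f(v)-P_nf(y)|+L\eps .
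\]
Integrate this in $(u,v)$ over the set $\{d\le\eps\}$ against a coupling of $P_n(x,\cdot)$ and $P_n(y,\cdot)$. Using the Cauchy--Schwarz inequality and taking the supremum over couplings, we get
\[
\gamma^{n,\eps}(x,y)\,D_nf(x,y)\le s_n(x)+s_n(y)+L\eps .
\]
Together with \eqref{var} and $D_nf\le L$, this yields
\[
\int\gamma\,D_nf\,\dd(\mu\otimes\mu)\le2\sqrt{V(f)}+L\eps+L\int(\gamma-\gamma^{n,\eps})^+\,\dd(\mu\otimes\mu).
\]
The last integrand is at most $1$ and tends to $0$ pointwise as $n\to\infty$. Let $n\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, statement I]
Apply the lemma to $P_mf$. Since $D_n(P_mf)=D_{n+m}f$,
\[
A(f)=A(P_mf)\le2\Big(\|P_mf\|^2-\lim_{n\to\infty}\|P_nf\|^2\Big)^{1/2}\to0,\qquad m\to\infty .
\]
Hence $A(f)=0$. Under any $\xi\in C(\PP_x,\PP_y)$ the law of $(X_n,Y_n)$ couples $P_n(x,\cdot)$ and $P_n(y,\cdot)$, so (i) gives $\gamma>0$ almost everywhere. Therefore the uniformly bounded functions $D_nf$ tend to $0$ in $\mu\otimes\mu$-probability. As $\mu(f)=\mu(P_nf)$, we obtain
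\[
\int|P_nf-\mu(f)|\,\dd\mu\le\int D_nf\,\dd(\mu\otimes\mu)\to0,
\]
which is \eqref{L1}.

To deduce \eqref{inprob}, split the separable space $(E,d)$ into countably many Borel sets $E_i$ of diameter at most $\eps$. For $\nu\in\mathcal P(E)$, Proposition \ref{facts}.I applied to $\eta=\sum_i\big(\nu(E_i)\wedge\mu(E_i)\big)\,\nu(\cdot|E_i)\otimes\mu(\cdot|E_i)$, with terms of zero weight omitted, shows that
\[
d(\nu,\mu)\le\eps+\sum_i\big(\mu(E_i)-\nu(E_i)\big)^+ .
\]
Take $\nu=P_n(x,\cdot)$ and integrate against $\mu(\dd x)$. The $i$-th term is then at most $\mu(E_i)$ and tends to $0$ by \eqref{L1}, so the sum tends to $0$. Since $\eps$ is arbitrary, $\int d(P_n(x,\cdot),\mu)\,\mu(\dd x)\to0$, and \eqref{inprob} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, statement II]
Since $C\subset\widehat C^R_p$, (i) implies (ii). It remains to derive (i) from either (ii) or (iii), for which we truncate as in \cite[Appendix A]{KS}. Let $\xi\in\widehat C(\PP_x,\PP_y)$ have marginal densities $q_1,q_2$, and for $K\ge1$ put $G_K=\{q_1(X)\le K,\ q_2(Y)\le K\}$. The marginals of $K^{-1}\xi(\cdot\cap G_K)$ are at most $\PP_x$ and $\PP_y$. By Proposition \ref{facts}.I there is $\zeta\in C(\PP_x,\PP_y)$ such that, for all $n$ and $\eps$,
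\[
\zeta\big(d(X_n,Y_n)\le\eps\big)\ge K^{-1}\Big(\xi\big(d(X_n,Y_n)\le\eps\big)-\xi(G_K^c)\Big).
\]
For fixed $\xi$ we have $\xi(G_K^c)\to0$ as $K\to\infty$. On $\widehat C^R_p(\PP_x,\PP_y)$ the convergence is uniform, because there $\xi(G_K^c)\le2R^pK^{1-p}$ by Markov's inequality. Let $a>0$ be the limit in (ii), or the limit for one $\xi$ witnessing (iii). Choose $K$ so that $\xi(G_K^c)\le a/2$ for all $\xi$ concerned. Then the limit in (i) is at least $a/(2K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormix}]
Mixing follows from \eqref{L1}, since $\E_\mu\, g(X_0)f(X_n)=\mu(gP_nf)$. Now let $X$ be an e-chain, let $x$ lie in the support of $\mu$, and let $\eps>0$. On some open $d$-ball around $x$ we have $\sup_nd(P_n(x,\cdot),P_n(y,\cdot))\le\eps$. This ball has positive measure, so by \eqref{inprob} it contains, for each large $n$, a point $y_n$ with $d(P_n(y_n,\cdot),\mu)\le\eps$. Hence $\limsup_n|P_nf(x)-\mu(f)|\le2L\eps$ for every $f$ with Lipschitz constant $L$.
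\end{proof}

\begin{proof}[Proof of Corollary \ref{corall}]
Every pair satisfies (iii), so the chain is mixing under $\PP_\mu$, and Theorem \ref{point} with $M=E$ gives $P_n(x,\cdot)\Tod\mu$ for all $x$. The same applies to any other invariant probability measure $\mu'$, so $\mu$ and $\mu'$ agree on Lipschitz functions. Proposition \ref{facts}.II for $(\mu+\mu')/2$ then shows that $\mu=\mu'$.
\end{proof}

\section{An example}\label{s5}

\begin{example}
We construct a Feller chain on a compact metric space and an invariant probability measure $\mu$ such that (iii) holds for $\mu\otimes\mu$-almost every pair, with a true coupling, although $P_n(x,\cdot)\Tod\mu$ fails for \emph{every} $x$.

\emph{The chain.} Put $T_0=1$ and define $N_k,T_k$ for $k\ge1$ recursively. Let $N_k=4^kT_{k-1}$. \emph{Clock $k$} is the chain $(\theta^k_t)$ on $\Z/N_k\Z$ that pauses with probability $N_k^{-2}$ and otherwise advances by one. It is irreducible and aperiodic. So we can choose $T_k>T_{k-1}$ such that two independent copies, started anywhere, meet by time $T_k-k$ with probability at least $1-2^{-k}$.

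Run the clocks independently, and toss an independent fair coin for each pair $(k,t)$. Put $r^k_t=1$ if $\theta^k_{t-1}=-1$, $\theta^k_t=0$ and coin $(k,t)$ shows heads, and put $r^k_t=0$ otherwise. Let $w^k_t=\max(r^k_t,w^{k+1}_{t-1})$, so that
\begin{equation}\label{reg}
w^i_n=\max\Big(w_0^{i+n},\ \max_{i\le j<i+n}r^j_{n+i-j}\Big).
\end{equation}
Then $X_t=(\theta^k_t,w^k_t)_{k\ge1}$ is a Markov chain on $E=\prod_{k\ge1}\big(\Z/N_k\Z\times\{0,1\}\big)$. We metrize the product topology by $d(x,y)=2^{-k}$, where $k$ is the first index at which $x$ and $y$ differ. The chain is Feller because, given the noise, each component of $X_1$ depends on only two components of $X_0$.

Running stationary clocks over all $t\in\Z$ and setting $w^i_t=\max_{j\ge i}r^j_{t+i-j}$ gives a stationary version of $X$. Let $\mu$ be its law at time $0$. Under $\mu$ each $\theta^k$ is uniform, and
\begin{equation}\label{rare}
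\mu(w^i=1)\le\sum_{j\ge i}\frac1{2N_j}\le4^{-i}.
\end{equation}

\emph{Failure of convergence.} Fix $x$. With probability at least $1-1/N_k$, clock $k$ does not pause during its first $N_k$ steps. It then passes from $-1$ to $0$ at a time $t_k\in[1,N_k]$ determined by $x$. By \eqref{reg},
\[
\PP_x\big(w^1_{t_k+k-1}=1\big)\ge\tfrac12(1-1/N_k).
\]
So the continuous function $w^1$ satisfies $\limsup_nP_nw^1(x)\ge1/2$, whereas $\mu(w^1)\le1/4$.

\emph{The coupling.} By \eqref{rare} and the Borel--Cantelli lemma, $\mu$-almost every point satisfies
\[
w^j=0\quad\text{and}\quad\theta^j\notin\{-1,\dots,-T_{j-1}\}\qquad\text{for all large }j.
\]
Let $x,y$ be two such points. Define $\xi\in C(\PP_x,\PP_y)$ by using the same coins in both chains and, independently for each $j$, letting the two copies of clock $j$ move independently until their meeting time $\tau_j$ and together afterwards. Almost surely all $\tau_j$ are finite, and $\tau_j\le T_j-j$ for all large $j$. Given $n\ge1$, define $k=k(n)$ by $T_{k-1}\le n<T_k$. Then $k(n)\to\infty$, and the events $H_n=\{\tau_j\le n-j\text{ for all }j<k\}$ satisfy $\xi(H_n)\to1$.

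Fix $\ell$, and take $n$ large in terms of $x,y,\ell$. On $H_n$ the first $\ell$ clocks agree at time $n$. We compare the terms of \eqref{reg} in the two chains for $i\le\ell$.
\begin{itemize}
\item The terms $w_0^{i+n}$ vanish. So do the terms with $j>k$, because clock $j$ cannot pass from $-1$ to $0$ by time $T_{j-1}>n$.
\item On $H_n$ the terms with $j<k$ are the same in both chains.
\item The terms with $j=k$ involve at most $\ell\le N_k$ consecutive times, during which each copy of clock $k$ passes from $-1$ to $0$ at most once. Given all the clocks, these terms therefore vanish if at most two specified coins show tails, which has probability at least $1/4$.
\end{itemize}
Hence $\liminf_n\xi\big(d(X_n,Y_n)\le2^{-\ell}\big)\ge1/4$ for every $\ell$, and (iii) holds.
\end{example}

\appendix

\section{Proof of Proposition \ref{facts}}\label{app}

\emph{I.} Let $b$ be the mass of $\eta$. If $b=1$, take $\zeta=\eta$. Otherwise take
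\[
\zeta=\eta+(1-b)^{-1}\big(\nu-\pi_1(\eta)\big)\otimes\big(\nu'-\pi_2(\eta)\big).
\]

\emph{II.} By inner regularity of $\mu$, the indicators of compact sets span a dense subspace of $L^2(\mu)$. A non-empty compact set $F$ is $d$-compact, since $d$ is continuous, and hence $d$-closed. So the Lipschitz functions $(1-j\,d(\cdot,F))^+$ decrease to $1_F$ as $j\to\infty$.

\emph{III.} The function is upper semicontinuous. Indeed, let $\nu_k\to\nu$ and $\nu_k'\to\nu'$ weakly, and let $\zeta_k\in C(\nu_k,\nu_k')$ come within $1/k$ of the supremum. The marginals of the $\zeta_k$ are tight, hence so are the $\zeta_k$. By Prokhorov's theorem, every subsequence has a further subsequence converging to some $\zeta\in C(\nu,\nu')$. Along it $\limsup_k\zeta_k(h)\le\zeta(h)$ by the portmanteau theorem. \qed

\begin{thebibliography}{99}

\bibitem{BH} J. R. Blum and D. L. Hanson, On the mean ergodic theorem for subsequences, \emph{Bull. Amer. Math. Soc.} 66 (1960), 308--311.

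\bibitem{Der} Y. Derriennic, Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires, \emph{Ann. Inst. H. Poincar\'e Sect. B} 12 (1976), 111--129.

\bibitem{Fog} S. R. Foguel, \emph{The Ergodic Theory of Markov Processes}, Van Nostrand Reinhold, New York, 1969.

\bibitem{For} P. Forr\'e, A direct route to Markov chain convergence via asymptotic equivalence with the target, arXiv:2608.03353 (2026).

\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related Fields} 149 (2011), 223--259.

\bibitem{KPS} T. Komorowski, S. Peszat and T. Szarek, On ergodicity of some Markov processes, \emph{Ann. Probab.} 38 (2010), 1401--1443.

\bibitem{KS15} A. Kulik and M. Scheutzow, A coupling approach to Doob's theorem, \emph{Rend. Lincei Mat. Appl.} 26 (2015), 83--92.

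\bibitem{KS} A. Kulik and M. Scheutzow, Generalized couplings and convergence of transition probabilities, \emph{Probab. Theory Related Fields} 171 (2018), 333--376. Our numbering and comparisons refer to the version arXiv:1512.06359.

\bibitem{OS} D. Ornstein and L. Sucheston, An operator theorem on $L_1$ convergence to zero with applications to Markov kernels, \emph{Ann. Math. Statist.} 41 (1970), 1631--1639.

\bibitem{SS} M. Scheutzow and J. Schindler, Convergence of Markov chain transition probabilities, \emph{Electron. Commun. Probab.} 26 (2021), 1--13; arXiv:2004.10235.

\bibitem{TvH} X. T. Tong and R. van Handel, Conditional ergodicity in infinite dimension, \emph{Ann. Probab.} 42 (2014), 2243--2313.

\end{thebibliography}

\end{document}
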